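\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Lmu}{\mathrm{L}_\mu}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\simp}{\rightsquigarrow}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Bisimulation-Invariant MSO and Bounded\\
       Cantor--Bendixson Rank: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blumensath and Wolf have shown that bisimulation-invariant monadic second-order
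logic has the expressive power of the modal $\mu$-calculus over the finite
transition systems of Cantor--Bendixson rank at most~$k$. We give a short, direct
proof. It writes down the required formula by alternating two fixed-point
constructions, and it needs neither tree automata nor the theorem of Janin and
Walukiewicz.
\end{abstract}

\section{Introduction}

Many modal logics can be described as the part of some classical logic that is
unable to tell bisimilar systems apart. The first result of this kind is van
Benthem's~\cite{vB76} for first-order logic. Its counterpart for monadic
second-order logic ($\MSO$), where the modal side is the $\mu$-calculus ($\Lmu$),
is due to Janin and Walukiewicz~\cite{JW96}.

Restricting such a theorem to a class of systems weakens its hypothesis as well as
its conclusion, so a new argument is usually required. For first-order logic over
finite systems, one was found by Rosen~\cite{Ro97}. For $\MSO$, the classes known
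to work include the following.

\begin{center}
\begin{tabular}{ll}
\toprule
class of transition systems & reference \\
\midrule
lassos & Dawar, Janin \cite{DJ04} \\
finite, of Cantor--Bendixson rank at most $k$ & Blumensath, Wolf \cite{BW18} \\
finite & Colcombet, Doumane, Kuperberg \cite{CDK25} \\
\bottomrule
\end{tabular}
\end{center}

Our subject is the second row. It is not a special case of the third, whose proof
uses tree algebras: a formula that is invariant over the systems of rank at
most~$k$ need not be invariant over all finite systems. Indeed, the smaller class is
not even closed under bisimilarity. A single self-loop has rank~$0$, but it is
bisimilar to a two-state system that unravels to the full binary tree.

The proof in~\cite{BW18} rests on the Janin--Walukiewicz theorem for trees. It
develops a criterion in terms of type functions, verifies it for lassos and
hierarchical lassos using conjugacy of factorisations, and reaches the full class
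by two reductions. We replace all of this by one induction. We use $\Lmu$-formulae
to colour states, a colour being a certificate that the state behaves like one of
finitely many fixed systems. At each stage some states are still blank, and the next
stage looks only at paths through these. This is what makes the proof short. On the
cycles that are next in line, the edges of the cycle lead to blank states and all
other edges to coloured ones, so a modal formula can follow the cycle.

Several ingredients come from~\cite{BW18}: the description of the rank by cycles,
chains that mix bisimilarity with equality of $\MSO$-theories, the labelling of a
lasso by the types of the systems attached to it, and the trick of removing an
attached system by turning it into a copy of the main lasso. Our treatment of
ultimately periodic words is classical, see B\"uchi~\cite{Bu62} and Calbrix, Nivat
and Podelski~\cite{CNP94}. A related algebraic analysis of trees with countably many
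branches can be found in~\cite{BIS13}.

Section~\ref{sec:bisim} fixes the terminology and Section~\ref{sec:comp} proves the
one replacement lemma we need. Section~\ref{sec:lassos} deals with lassos. The two
ways of extending a colouring are presented in Section~\ref{sec:col}, and
Section~\ref{sec:rank} combines them to obtain the theorem.

\section{Bisimulation-invariance}\label{sec:bisim}

A \emph{system} is a finite structure
$\fS=\langle S,(E_a)_{a\in A},(P_i)_{i\in I},s_0\rangle$ with disjoint edge
relations~$E_a$, disjoint unary predicates~$P_i$, and an initial state~$s_0$. Moving
the initial state to~$s$ gives the system $\fS,s$. The \emph{label} of a state tells
which predicate, if any, it satisfies; we also use a label~$p$ as the formula
expressing it. For bisimilarity, unravellings, $\MSO$ and~$\Lmu$ we refer
to~\cite{GTW02}. Recall that simultaneous least fixed points can be expressed
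in~$\Lmu$~\cite{AN01}.

\begin{Def}
(a) The \emph{derivative} of a finitely branching tree is obtained by deleting each
vertex whose subtree has only finitely many infinite branches. A system has
\emph{Cantor--Bendixson rank at most~$k$} if $k+1$ derivatives turn its unravelling
into the empty tree. These systems form the class~$\calC_k$.

(b) A sentence is \emph{bisimulation-invariant over~$\calC_k$} if it has the same
truth value in any two bisimilar members of~$\calC_k$.
\end{Def}

We take $A$ and~$I$ to be finite. Nothing is lost by this, since we can erase all
edges and predicates that the $\MSO$-sentence at hand does not mention without
raising the rank.

It is easier to count cycles than derivatives. By a \emph{cycle} we mean a simple
directed cycle, possibly a self-loop. An edge \emph{leaves} a cycle if it starts on
the cycle and is not one of its edges.

\begin{Def}
The \emph{depth} of a system is~$\infty$ if some reachable state lies on two
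different cycles. Otherwise it is the largest number of cycles met by a single path
from the initial state. The depth of a state~$s$ of~$\fS$ is that of $\fS,s$.
\end{Def}

In the reachable part of a system of finite depth, a path that leaves a cycle cannot
return to it, as this would create a second cycle through one of its states. Hence
every edge leaving a cycle lowers the depth, and every infinite path ends by going
round one cycle forever.

\begin{Lem}\label{lem:depth}
A system belongs to~$\calC_k$ if and only if its depth is at most $k+1$. Moreover,
systems with the same unravelling have the same depth.
\end{Lem}
\begin{proof}
If a reachable state lies on two cycles, the states from which it can be reached
each start infinitely many infinite paths through such states. Their copies in the
unravelling therefore survive all derivatives.

Suppose now that the depth is finite. A state of depth at most~$1$ starts only
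finitely many infinite paths, each being a simple path followed by a cycle. A state
of larger depth starts infinitely many, since we can go round the first of two cycles
as often as we like. So the derivative is empty if the depth is at most~$1$, and
otherwise it is the unravelling of the restriction to the states of depth at
least~$2$. This restriction deletes precisely the cycles from which no other cycle is
reachable, and so lowers the depth by exactly one. The first claim follows by
induction. It implies the second, because depth~$0$ means that the unravelling is
finite.
\end{proof}

\section{Composition lemmas}\label{sec:comp}

Fix a number~$m$, which will be the quantifier-rank of the sentence to be translated.
We write $\fS\equiv_m\fT$ if the two structures satisfy the same $\MSO$-sentences of
quantifier-rank at most~$m$. Over a finite signature of relations and constants this
equivalence has finite index. The following standard fact is proved by transferring
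strategies in the Ehrenfeucht--Fra\"\i ss\'e game; see, e.g.,~\cite{Ma04}.

\begin{Prop}\label{prop:comp}
The relation $\equiv_m$ is preserved by disjoint unions of structures with disjoint
sets of constants, by identifying the elements named by two constants, and by
renaming or forgetting constants.
\end{Prop}

We combine $\equiv_m$ with bisimilarity. To be sure of staying inside~$\calC_k$, we
never allow the depth to grow.

\begin{Def}
(a) We write $\fS\simp\fT$ if there is a sequence $\fS=\fS_0,\dots,\fS_l=\fT$ of
systems of finite, non-increasing depth in which any two neighbours are bisimilar or
$\equiv_m$-equivalent.

(b) We write $\fS\approx\fT$ if $\fS\simp\fT$ and the two systems have the same
depth. In this case the sequence can be reversed, so $\approx$ is an equivalence
relation. We call its classes \emph{types} and fix a member~$\fT_\tau$ of each
type~$\tau$. The set of types of depth at most~$n$ is~$\Theta_n$.
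\end{Def}

Each $\Theta_n$ is finite, since the type of a system is determined by its depth and
its $\equiv_m$-class. By Lemma~\ref{lem:depth}, it is also determined by the
unravelling.

To \emph{attach} a system~$\fT$ to a state~$s$ by an $a$-edge means to add a disjoint
copy of~$\fT$ and an $a$-edge from~$s$ to the initial state of that copy. Attaching
the same system again in the same way changes neither the bisimilarity class nor the
depth. An \emph{exit} of a subgraph~$\fF$, which need not be induced, is an edge that
starts in~$\fF$ but does not belong to it.

\begin{Lem}\label{lem:cut}
Let $\fS$ be a system of finite depth and $\fF$ a subgraph containing the initial
state. Form $\fS'$ from~$\fF$ as follows: for each exit $s\xrightarrow{a}t$, attach
to~$s$ by $a$-edges one or more systems~$\fT$ with $\fS,t\simp\fT$. Then
$\fS\simp\fS'$.
\end{Lem}
\begin{proof}
Attaching one copy of $\fS,t$ for each exit gives a system with the same unravelling
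as~$\fS$. After repeating these copies as often as needed, we still have the type
of~$\fS$. It remains to replace the attached systems, one system and one step
of~$\simp$ at a time. If such a step is a bisimilarity, the whole systems are
bisimilar. If it is an $\equiv_m$-equivalence, the whole systems are
$\equiv_m$-equivalent by Proposition~\ref{prop:comp}. In neither case does the depth
grow, because a path that enters an attached system stays there.
\end{proof}

\section{Lassos}\label{sec:lassos}

Fix~$n$. For a label~$p$ and a set $R\subseteq A\times\Theta_n$, let $\fN(p,R)$
consist of an initial state with label~$p$ to which we attach $\fT_\sigma$ by a
$b$-edge, for each $(b,\sigma)\in R$. Its depth is at most~$n$. Let $\Sigma$ be the
finite alphabet of all triples $(p,R,a)$ with $p$ and~$R$ as above and $a\in A$.

\begin{Def}
(a) For a word $w=(p_0,R_0,a_0)\cdots(p_{l-1},R_{l-1},a_{l-1})$, the
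structure~$\fP(w)$ is a path $x_0\xrightarrow{a_0}\cdots\xrightarrow{a_{l-1}}x_l$ in
which $x_i$ is the initial state of a copy of $\fN(p_i,R_i)$, for $i<l$. Its two ends
$x_0$ and~$x_l$ are named by constants.

(b) For $u\in\Sigma^*$ and $v\in\Sigma^+$, the system $\fL(u,v)$ is obtained by
identifying the last state of~$\fP(u)$ with both ends of~$\fP(v)$. Its initial state
is the first state of~$\fP(u)$.

(c) The \emph{value} of the ultimately periodic word $uv^\omega$ is the type of
$\fL(u,v)$.
\end{Def}

The value is well defined, since the unravelling of $\fL(u,v)$ depends only on the
word~$uv^\omega$. The depth of $\fL(u,v)$ is at most $n+1$, and it depends only on
which letters occur in~$u$ and which in~$v$.

\begin{Lem}\label{lem:words}
For each $\tau\in\Theta_{n+1}$ there is a finite union~$W_\tau$ of sets $UV^\omega$,
with $U,V\subseteq\Sigma^+$ regular, such that an ultimately periodic word belongs
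to~$W_\tau$ if and only if its value is~$\tau$.
\end{Lem}
\begin{proof}
Call $w,w'\in\Sigma^+$ congruent if they contain the same letters and
$\fP(w)\equiv_m\fP(w')$. By Proposition~\ref{prop:comp}, this is a congruence of
finite index, so its classes are regular. By the same proposition and the remark on
depth, the type of $\fL(u,v)$ depends only on the classes of $u$ and~$v$.

Consider the sets $UV^\omega$ where $U$ and~$V$ are classes with $UV\subseteq U$ and
$VV\subseteq V$. Every word $uv^\omega$ lies in one of them: choose $j\ge1$ with
$v^jv^j$ congruent to~$v^j$ and take the classes of $uv^j$ and~$v^j$. So it suffices
to show that all ultimately periodic words in such a set have the same value.

Let $uv_1v_2\cdots$ be ultimately periodic, with $u\in U$ and all $v_i\in V$. It has
only finitely many suffixes, so $v_iv_{i+1}\cdots=v_jv_{j+1}\cdots$ for some $i<j$.
Thus it equals $u'(v')^\omega$ for $u':=uv_1\cdots v_{i-1}\in U$ and
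$v':=v_i\cdots v_{j-1}\in V$, and its value is determined by $U$ and~$V$.
\end{proof}

\section{Colourings}\label{sec:col}

From now on, a \emph{state} is a reachable state of a system~$\fS$ of finite depth.

\begin{Def}
An \emph{$n$-colouring} is a family $\gamma=(\gamma_\tau)_{\tau\in\Theta_n}$ of
$\Lmu$-sentences such that
\[
  \fS\models\gamma_\tau \quad\text{implies}\quad \fS\simp\fT_\tau\,,
  \qquad\text{for every system $\fS$ of finite depth.}
\]
A state satisfying~$\gamma_\tau$ \emph{has colour~$\tau$}. States without a colour
are \emph{blank}, and so are paths and cycles that consist of such states. A
colouring~$\gamma'$ \emph{extends}~$\gamma$ if each $\gamma_\tau$ implies
$\gamma'_\tau$.
\end{Def}

A state may have several colours. Note also that the condition concerns systems of
every finite depth, not only those of depth at most~$n$. Our first extension handles
the acyclic parts of a system.

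\begin{Lem}\label{lem:tree}
Every $n$-colouring~$\gamma$ extends to an $n$-colouring under which each blank state
has a blank successor.
\end{Lem}
\begin{proof}
Let $(\gamma'_\tau)_{\tau\in\Theta_n}$ define the least solution of the equations
\[
  X_\tau \;=\; \gamma_\tau \;\vee \bigvee_{\fN(p,R)\in\tau}
  \Bigl(p \;\wedge \bigwedge_{(a,\sigma)\in R}\dia{a}X_\sigma
          \;\wedge\; \bigwedge_{a\in A}[a]\bigvee_{\sigma:\,(a,\sigma)\in R}X_\sigma\Bigr).
\]
Suppose that all successors of~$s$ are coloured by~$\gamma'$. Let $p$ be the label
of~$s$ and $R$ the set of all $(a,\sigma)$ such that $s$ has an $a$-successor of
colour~$\sigma$. Then $s$ satisfies the disjunct for $(p,R)$, so it is coloured too.

To see that $\gamma'$ is a colouring, put $Y_\tau:=\{s\mid\fS,s\simp\fT_\tau\}$. It
is enough to show that the right-hand side for~$\tau$, evaluated at the
sets~$Y_\sigma$, is contained in~$Y_\tau$. For~$\gamma_\tau$ this holds by
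assumption. If $s$ satisfies the disjunct for $(p,R)$, we apply Lemma~\ref{lem:cut}
to $\fS,s$ and the subgraph with the single state~$s$ and no edges. For an exit
$s\xrightarrow{a}t$ we attach all~$\fT_\sigma$ with $(a,\sigma)\in R$ and
$t\in Y_\sigma$. The boxes ensure that there is at least one, and the diamonds that
every pair in~$R$ is used. Up to repetitions of attached systems, the result is
$\fN(p,R)$. Hence $\fS,s\simp\fN(p,R)\approx\fT_\tau$.
\end{proof}

The second extension handles one layer of cycles. A formula cannot check that a
state has only one blank successor. It can check that all blank successors look
alike, and this turns out to be enough.

\begin{Lem}\label{lem:cycle}
Every $n$-colouring~$\gamma$ extends to an $(n+1)$-colouring~$\gamma'$ with the
following property. If a cycle is blank under~$\gamma$ and all edges leaving it end
in states coloured by~$\gamma$, then $\gamma'$ colours all its states.
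\end{Lem}
\begin{proof}
Colours and blankness refer to~$\gamma$ throughout. An edge $s\xrightarrow{a}t$ with
$s$ blank determines a letter $(p,R,a)\in\Sigma$, where $p$ is the label of~$s$ and
$R$ is the set of all $(b,\sigma)$ such that $s$ has a $b$-successor of
colour~$\sigma$. An infinite blank path thus spells an ultimately periodic word,
whose value we call the value of the path. We say that a blank state
\begin{itemize}
\item \emph{has value~$\tau$} if it starts an infinite blank path and all infinite
  blank paths from it have value~$\tau$;
\item is \emph{uniform} if it has a value, and its edges to blank states all carry
  the same label and end in states that have one common value;
\item is \emph{good} if every state reachable from it by a blank path, itself
  included, is uniform.
\end{itemize}
The colouring~$\gamma'$ keeps the old colours and gives the colour~$\tau$ to every
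good state of value~$\tau$. On a cycle as in the statement, each state has exactly one
edge to a blank state and starts exactly one infinite blank path. So all these states
are good. It remains to check that $\gamma'$ is definable and that it is a colouring.

\smallskip\noindent\emph{Definability.}
Let $\kappa:=\bigvee_\sigma\gamma_\sigma$. For a letter $c=(p,R,a)$ put
\[
  \dia{c}\chi := \neg\kappa\wedge p
     \wedge\bigwedge_{(b,\sigma)\in R}\dia{b}\gamma_\sigma
     \wedge\bigwedge_{(b,\sigma)\notin R}\neg\dia{b}\gamma_\sigma
     \wedge\dia{a}\chi\,.
\]
As in the usual translation of dynamic logic into~$\Lmu$~\cite{Ko83}, we extend this
to regular expressions over~$\Sigma$ by $\dia{\emptyset}\chi:=\mathrm{false}$,
$\dia{K\cup K'}\chi:=\dia{K}\chi\vee\dia{K'}\chi$,
$\dia{KK'}\chi:=\dia{K}\dia{K'}\chi$, and
$\dia{K^*}\chi:=\mu Y.(\chi\vee\dia{K}Y)$. Let $\varepsilon_\tau$ be the disjunction
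of the formulae $\dia{U}\nu X.\dia{V}X$ for the sets $UV^\omega$ making up~$W_\tau$.
By Lemma~\ref{lem:words}, it states that some infinite blank path from the current
state has value~$\tau$. The three notions above are then expressed by
\begin{align*}
  \mathrm{val}_\tau &:= \varepsilon_\tau\wedge
      \bigwedge_{\sigma\ne\tau}\neg\varepsilon_\sigma\,,\\
  \mathrm{uniform} &:= \Bigl(\bigvee_\tau\mathrm{val}_\tau\Bigr)\wedge
      \bigvee_{a,\sigma}\Bigl([a](\kappa\vee\mathrm{val}_\sigma)
                              \wedge\bigwedge_{b\ne a}[b]\kappa\Bigr),\\
  \mathrm{good} &:= \nu X.\Bigl(\mathrm{uniform}\wedge
      \bigwedge_{a}[a](\kappa\vee X)\Bigr).
\end{align*}
We set $\gamma'_\tau:=\gamma_\tau\vee(\mathrm{good}\wedge\mathrm{val}_\tau)$, reading
$\gamma_\tau$ as false for $\tau\notin\Theta_n$.

\smallskip\noindent\emph{Correctness.}
Let $s$ be good and of value~$\tau$. We prove $\fS,s\simp\fT_\tau$ by induction on
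the number of states reachable from~$s$ by blank paths.

If $s$ lies on a blank cycle, let $\fF$ be that cycle. Otherwise, obtain~$\fF$ by
following an infinite blank path from~$s$ until a state repeats. In both cases $\fF$
is a possibly empty path followed by a cycle, and each of its states~$r$ has a unique
successor~$r^+$ in~$\fF$. Let $u$ and~$v$ be the words spelled by the path and the
cycle. We regard $\fL:=\fL(u,v)$ as $\fF$ with some systems attached. Each state~$r$
of~$\fF$ has a value, which we can read off the path from~$r$ along~$\fF$. Hence
\[
  \text{the value of $r$ is the type of $\fL,r$.} \tag{$*$}
\]
We apply Lemma~\ref{lem:cut} to $\fS,s$ and~$\fF$. Consider an exit
$r\xrightarrow{b}t$.
\begin{itemize}
\item If $t$ is coloured, we attach $\fT_\sigma$ for every colour~$\sigma$ of~$t$.
\item If $t$ is blank, it is good. No blank path leads from~$t$ to~$s$: otherwise $s$
  would lie on a blank cycle, so $\fF$ would be a cycle that we could leave and
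  re-enter. Thus the inductive hypothesis applies to~$t$. As $r$ is uniform, the edge
  $r\to r^+$ has label~$b$, and $t$ has the same value~$\sigma$ as~$r^+$. With~$(*)$
  we get $\fS,t\simp\fT_\sigma\approx\fL,r^+$. We attach $\fL,r^+$.
\end{itemize}
Let $\fS'$ be the result. Up to repetitions, the first case attaches to each~$r$
exactly the systems that are attached to it in~$\fL$. In the second case, the new
edge duplicates the edge $r\to r^+$. So we obtain a bisimulation by mapping each
state of~$\fS'$ to the state of~$\fL$ of which it is a copy. Since $\fS'$
contains~$\fL$, its depth is at least that of~$\fL$. Using $(*)$ for $r=s$, we
conclude that
\[
  \fS,s\;\simp\;\fS'\;\simp\;\fL\;\approx\;\fT_\tau\,. \qedhere
\]
\end{proof}

\section{Finite Cantor--Bendixson rank}\label{sec:rank}

We now apply the two extensions in turn.

\begin{Prop}\label{prop:total}
For every~$n$, some $n$-colouring colours all states of depth at most~$n$.
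\end{Prop}
\begin{proof}
For $n=0$, apply Lemma~\ref{lem:tree} to the colouring whose formulae are all false.
Afterwards every blank state starts an infinite path, so it has positive depth.

Given such a colouring~$\gamma$ for~$n$, extend it to~$\gamma'$ by
Lemma~\ref{lem:cycle} and then to~$\gamma''$ by Lemma~\ref{lem:tree}. Suppose that a
state of depth at most $n+1$ is blank under~$\gamma''$. It starts an infinite path
that is blank under~$\gamma''$, and this path ends in a cycle. The cycle is also
blank under~$\gamma$. The edges leaving it end in states of depth at most~$n$, which
$\gamma$ colours. So the cycle is coloured by~$\gamma'$, a contradiction.
\end{proof}

\begin{Thm}[Blumensath, Wolf \cite{BW18}]
Let $k<\omega$. Every $\MSO$-sentence~$\varphi$ that is bisimulation-invariant
over~$\calC_k$ is equivalent over~$\calC_k$ to an $\Lmu$-sentence.
\end{Thm}
\begin{proof}
Let $m$ be the quantifier-rank of~$\varphi$, let $\gamma$ be the $(k+1)$-colouring
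from Proposition~\ref{prop:total}, and set
\[
  \psi:=\bigvee\{\,\gamma_\tau\mid\tau\in\Theta_{k+1},\ \fT_\tau\models\varphi\,\}\,.
\]
Consider $\fS\in\calC_k$. By Lemma~\ref{lem:depth}, its initial state has a colour.
For each of its colours~$\tau$ we have $\fS\simp\fT_\tau$. Again by
Lemma~\ref{lem:depth}, a sequence witnessing this stays in~$\calC_k$, so each of its
steps preserves the truth value of~$\varphi$. Thus $\fS\models\varphi$ if and only if
$\fT_\tau\models\varphi$. It follows that $\varphi$ and~$\psi$ agree on~$\fS$.
\end{proof}

The converse is standard: every $\Lmu$-sentence is bisimulation-invariant and can be
translated into $\MSO$~\cite{GTW02}. So the two logics coincide over~$\calC_k$.

\section{Conclusion}

The proof has used nothing about $\MSO$ beyond the finite index of~$\equiv_m$ and
Proposition~\ref{prop:comp}, and invariance entered only in the last step. The bound
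on the rank determines the number of rounds, each of which negates the formulae of
the previous one. For this reason the construction does not produce a single formula
for all finite ranks at once, a case raised in~\cite{BW18}. Can the rounds be merged
into one fixed point without making the argument longer?

{\small
\begin{thebibliography}{99}

\bibitem{AN01}
\textsc{A.~Arnold and D.~Niwi\'nski}, \emph{Rudiments of $\mu$-Calculus},
North-Holland, 2001.

\bibitem{vB76}
\textsc{J.~van Benthem}, \emph{Modal Correspondence Theory}, Ph.D. thesis,
University of Amsterdam, 1976.

\bibitem{BW18}
\textsc{A.~Blumensath and F.~Wolf}, \emph{Bisimulation invariant monadic-second
order logic in the finite}, in ICALP 2018, LIPIcs 107, pp.~117:1--117:13. Full
version: arXiv:1905.06668.

\bibitem{BIS13}
\textsc{M.~Boja\'nczyk, T.~Idziaszek, and M.~Skrzypczak}, \emph{Regular languages of
thin trees}, in STACS 2013, pp.~562--573.

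\bibitem{Bu62}
\textsc{J.~R. B\"uchi}, \emph{On a decision method in restricted second order
arithmetic}, in Logic, Methodology and Philosophy of Science, Stanford University
Press, 1962, pp.~1--11.

\bibitem{CNP94}
\textsc{H.~Calbrix, M.~Nivat, and A.~Podelski}, \emph{On ultimately periodic words of
rational $\omega$-languages}, C.~R. Acad. Sci. Paris, S\'er.~I, 318 (1994),
pp.~493--497.

\bibitem{CDK25}
\textsc{T.~Colcombet, A.~Doumane, and D.~Kuperberg}, \emph{Tree algebras and
bisimulation-invariant MSO on finite graphs}, in ICALP 2025, LIPIcs 334,
pp.~152:1--152:16. Extended version: arXiv:2407.12677.

\bibitem{DJ04}
\textsc{A.~Dawar and D.~Janin}, \emph{On the bisimulation invariant fragment of
monadic $\Sigma_1$ in the finite}, in FSTTCS 2004, pp.~224--236.

\bibitem{GTW02}
\textsc{E.~Gr\"adel, W.~Thomas, and T.~Wilke}, eds., \emph{Automata, Logics, and
Infinite Games}, LNCS 2500, Springer, 2002.

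\bibitem{JW96}
\textsc{D.~Janin and I.~Walukiewicz}, \emph{On the expressive completeness of the
propositional mu-calculus with respect to monadic second order logic}, in CONCUR
1996, pp.~263--277.

\bibitem{Ko83}
\textsc{D.~Kozen}, \emph{Results on the propositional $\mu$-calculus}, Theoretical
Computer Science, 27 (1983), pp.~333--354.

\bibitem{Ma04}
\textsc{J.~A. Makowsky}, \emph{Algorithmic uses of the Feferman--Vaught theorem},
Annals of Pure and Applied Logic, 126 (2004), pp.~159--213.

\bibitem{Ro97}
\textsc{E.~Rosen}, \emph{Modal logic over finite structures}, Journal of Logic,
Language and Information, 6 (1997), pp.~427--439.

\end{thebibliography}}
\end{document}
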